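\documentclass[aps,prl,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\si}{\sigma}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\stat}[1]{\medskip\noindent{\bf #1.}\ }
\begin{document}

\title{Equivalence of the glassy, chiral and ordinary Potts glasses\\ on graphs of large degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the glassy Potts model, the chiral Potts model and all other gauge-invariant random-permutation models have the same free energy on any graph of maximal degree $D$, up to $O(D^{-1/4})$ at fixed temperature and $O(D^{-1/6})$ uniformly down to zero temperature. The common value is that of an ordinary Potts glass with balanced colors. On regular graphs it is the mean-field value. For infinite-range couplings we prove that the isotropy ansatz gives the exact free energy at every temperature and every ferromagnetic bias. At fixed dimension the glassy and chiral models are not identical.
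\end{abstract}
\maketitle

Marinari, Mossa and Parisi \cite{Marinari} removed the low-temperature ferromagnetism of the Potts glass by placing a random permutation of the $q$ colors on each bond. With real bond strengths $J_{ij}=J_{ji}$, $J_{ii}=0$, and with the mean subtracted, the Hamiltonian on $N$ sites is
\begin{equation}
H=-\sum_{i<j}J_{ij}\Big(\delta_{\si_i,\Pi_{ij}(\si_j)}-\frac1q\Big).
\label{H}
\end{equation}
In their glassy model the $\Pi_{ij}=\Pi_{ji}^{-1}$ are independent and uniform on the symmetric group $S_q$. Taking them uniform on the cyclic shifts $Z_q$ gives the discrete chiral model of Nishimori and Stephen \cite{NS}.

Carlucci \cite{Carlucci} argued that the two models are equivalent. Using replicas and assuming an isotropic order parameter, he also reduced the infinite-range chiral model to the ordinary Potts glass (see also \cite{Yamaguchi}). The shifts are only $q$ of the $q!$ permutations, however, so the ensembles differ for $q\ge3$. Isotropy is still an assumption in Nishimori's recent study of the phase diagram \cite{Nishimori}. Rigorous formulas are known for the ordinary mean-field Potts glass \cite{Panchenko,BS} and for general mean-field vector spins \cite{CHI}. The limit of large dimension has been treated for Ising spins (see \cite{MMP,ALMP} and references therein). Marinari, Mourrat and Parisi \cite{MMP} obtain the rate $D^{-1/5}$ on vertex-transitive graphs of degree $D$, and $\sqrt{\log d/d}$ on the $d$-dimensional torus.

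Here we establish the equivalence for all $q\ge2$ on arbitrary graphs, and then prove the isotropy ansatz. Call (\ref{H}) \emph{gauge invariant} if the $\Pi_{ij}$, $i<j$, are independent and there are transitive groups $\Gamma_i\subset S_q$ such that $\gamma\Pi_{ij}\gamma'$ has the law of $\Pi_{ij}$ for all $\gamma\in\Gamma_i$, $\gamma'\in\Gamma_j$. Both models above qualify. We assume that, for some $D\ge1$,
\begin{equation}
\sum_jJ_{ij}^2\le1,\qquad J_{ij}^2\le1/D .
\label{J}
\end{equation}
An example is $J_{ij}=D^{-1/2}$ on the edges of a graph of maximal degree $D$. Let $f=-(\beta N)^{-1}\E\log Z$. At $\beta=\infty$ this is the mean ground-state energy per site.

The ordinary Potts glass will be taken on $M$ layers of the same graph,
\begin{equation}
H^{\rm ord}=-\sum_{i,j}\sum_{a,b=1}^M\frac{J_{ij}}{\sqrt{2M}}\,g_{ia,jb}\,\delta_{\si_{ia},\si_{jb}},
\label{ord}
\end{equation}
with independent standard Gaussian $g$'s. To suppress ferromagnetism we require each block $(\si_{ia})_{a\le M}$ to be \emph{balanced}, that is, to contain each color $M/q$ times. Let $f^{\rm ord}$ be its free energy per spin as $M\to\infty$ through multiples of $q$. A single vertex with $J_{11}=1$ gives the balanced infinite-range Potts glass of \cite{BS}, whose free energy we call $f^{\rm MF}$. Throughout, $c$ denotes constants that depend only on $q$.

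\stat{Theorem 1}{\it Let (\ref{H}) be gauge invariant and satisfy (\ref{J}).

(a) The limit $f^{\rm ord}$ exists, and for all $N$ and all $0<\beta\le\infty$,
\[
|f-f^{\rm ord}|\le c\min\{\beta^{1/2}D^{-1/4},\,D^{-1/6}\}.
\]

(b) If $\sum_jJ_{ij}^2=1$ for every $i$, then $f^{\rm ord}=f^{\rm MF}$.

(c) On the torus $(\mathbb Z/\ell\mathbb Z)^d$, $\ell\ge3$, $d\ge2$, with $J_{ij}^2=1/(2d)$ between neighbors and $\Pi_{ij}$ uniform on a transitive group,
\[
|f-f^{\rm MF}|\le c(1+\beta^2)\sqrt{\log d/d}.
\]
All this remains true if each bond energy is replaced by a Gaussian function with the same covariance.}
\medskip

Since $f^{\rm ord}$ does not involve the law of the permutations, part (a) is the equivalence. The last sentence covers the Gaussian chiral model of \cite{NS}. For $q=2$ it covers the Edwards--Anderson model, where the theorem improves the exponent $1/5$ of \cite{MMP} to $1/4$ and applies to every regular graph.

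The proof rests on an overlap concentration estimate, Lemma 1. Its mechanism, the Brascamp--Lieb inequality applied conditionally on one replica to an average over levels, is due to Aronow and Lopatto \cite{AL} and was developed in \cite{further,CHI,MMP}. We combine it with Guerra's interpolation \cite{Guerra} along a path chosen adaptively, as in \cite{BM}, and separately at each site. The step that removes the gauge group is a comparison with the ordinary model on a covering graph.

Represent the colors by the basis vectors $e_1,\dots,e_q$ of $\mathbb R^q$, and permutations by matrices. A \emph{system} consists of a set $V$ of $n$ sites, a set $\Omega\subset\{e_1,\dots,e_q\}^V$ of configurations, and variances $t_{xy}(\pi)=t_{yx}(\pi^{-1})\ge0$, $\pi\in S_q$. Its pressure is
\[
\varphi=\frac1n\E\log\sum_{\si\in\Omega}e^{W(\si)},\qquad
W(\si)=\sum_{x,y,\pi}\sqrt{t_{xy}(\pi)/2}\;g_{xy\pi}\;\si_x\cdot\pi\si_y .
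\]
With $t_{xy}=\sum_\pi t_{xy}(\pi)$ we assume
\begin{equation}
\sum_yt_{xy}\le\beta^2,\qquad t_{xy}\le\beta^2/D,
\label{t}
\end{equation}
and we put $\eta=\beta^{3/2}D^{-1/4}$. For families $A=(A_x)$ of $q\times q$ matrices and vectors $u,v\in(\mathbb R^q)^V$, set
\[
\ip{A}{A'}=\sum_x\tr A_x^{\top}A'_x,\qquad
(TA)_x=\sum_{y,\pi}t_{xy}(\pi)\,\pi A_y\pi^{\top},\qquad
Q(u,v)_x=u_xv_x^{\top}.
\]
Then $\E W(\si)W(\tau)=\frac12\ip{Q(\si,\tau)}{TQ(\si,\tau)}$. We write $|\cdot|$ for Euclidean (Hilbert--Schmidt) norms and $\|\cdot\|$ for operator norms. The operator $T$ is self-adjoint, preserves positive semidefiniteness, and has $\|T\|\le\beta^2$. Every system is required to have a group $\G$ of permutations of sites and colors which is transitive on $\Omega$ and leaves the map $(u,v)\mapsto TQ(u,v)$ invariant.

We now add hierarchical fields. Let $\Delta=1/(k+1)$ and $\zeta_l=l\Delta$. Let $z_0,\dots,z_k$ be centered Gaussian fields, independent over levels and sites, with covariance $\Lambda_{x,l}$ at site $x$ and with $\G$-invariant law. For $0\le s\le1$ define
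\begin{equation}
\Phi_k(h)=\log\sum_{\si\in\Omega}e^{\sqrt sW(\si)+h\cdot\si},\qquad
\Phi_{l-1}(h)=\frac1{\zeta_l}\log\E_{z_l}e^{\zeta_l\Phi_l(h+z_l)},
\label{rec}
\end{equation}
and $\varphi(s,\Lambda)=n^{-1}\E\Phi_0(z_0)$, so that $\varphi(1,0)=\varphi$. Each $\Phi_l$ is smooth in $(g,h)$ with bounded derivatives, and is jointly convex by H\"older's inequality.

Put $h_l=z_0+\dots+z_l$. Tilt each $z_l$, $l\ge1$, by $\exp\zeta_l[\Phi_l(h_l)-\Phi_{l-1}(h_{l-1})]$, and then draw $\si$ from the Gibbs measure in the field $h_k$. The resulting law of $(g,z,\si)$ is the Gaussian law multiplied by
\begin{equation}
\exp\Big[\sqrt sW(\si)+h_k\cdot\si-\Delta\sum_{l=0}^k\Phi_l(h_l)\Big].
\label{tilt}
\end{equation}
Until the end of Lemma 3, $\E$ refers to this law. Let $\F_l$ be generated by $g,z_0,\dots,z_l$, and let
\[
\mu_l=\E[\si|\F_l]=\nabla\Phi_l(h_l),\qquad C_l=\Cov(\si|\F_l),\qquad B_l=\nabla^2\Phi_l(h_l).
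\]
Differentiating (\ref{rec}) twice gives $B_k=C_k$ and
\begin{equation}
B_l=\E[B_{l+1}|\F_l]+\zeta_{l+1}\Cov(\mu_{l+1}|\F_l).
\label{B}
\end{equation}
The $C_l$ obey the same recursion with $1$ in place of $\zeta_{l+1}$. Hence $\zeta_lC_l\le B_l\le C_l\le n$.

Let $Q_l=Q(\si,\tau)$, where $\tau$ is a conditionally independent copy of $\si$ given $\F_l$, and let $Q_{k+1}=Q(\si,\si)$. Put $p_l=\E Q_l$. Since $\mu_l$ is a martingale, each block of $p_l$ is positive semidefinite and nondecreasing in $l$. The derivative of $n\varphi$ with respect to the covariance of $z_l$ is $\frac12\E(B_l+\zeta_l\mu_l\mu_l^\top)$. Summing (\ref{B}) by parts, and treating $W$ in the same way as a field at level $0$, we get
\begin{equation}
n\,d\varphi=\frac{ds}4\,\E\Big[\ip{Q_{k+1}}{TQ_{k+1}}-\Delta\sum_{l=0}^k\ip{Q_l}{TQ_l}\Big]
+\frac12\sum_{l=0}^k\Big\langle d\Lambda_l,\;p_{k+1}-\Delta\sum_{r=l}^kp_r\Big\rangle .
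\label{dphi}
\end{equation}
The cost of replacing $Q_l$ by $p_l$ here is measured by $\mathcal E(T)$, where for a self-adjoint operator $U$
\[
\mathcal E(U)=\frac\Delta n\sum_{l=0}^k\big|\E\ip{Q_l-p_l}{U(Q_l-p_l)}\big| .
\]
Each level contributes at most $\Delta\|U\|$, because $|Q_l|^2=n$.

\stat{Lemma 1}{\it Let $U$ be self-adjoint, with $\|U\|\le\beta^2$ and $\sum_x\|U_{xy}\|^2\le\beta^4/D$ for all $y$, and let $UQ(u,v)$ be $\G$-invariant. Suppose $\Lambda_{x,l}\ge\lambda_l:=\eta\Delta\zeta_{l+1}^{-1/2}$. If $k$ is large enough in terms of $n,\beta,D$, then $\mathcal E(U)\le c\eta$. In particular $\mathcal E(T)\le c\eta$.}
\medskip

\emph{Proof.} We first bound $b_l=\E|B_l|^2/n$. Let $\xi=\Lambda_{l+1}^{-1}z_{l+1}$. Integration by parts given $\F_l$, together with (\ref{B}), yields
\[
\Cov(\xi,\mu_{l+1}|\F_l)=B_l,\qquad \Cov(\xi|\F_l)=\Lambda_{l+1}^{-1}+\zeta_{l+1}B_l .
\]
For large $k$ we have $n\lambda_{l+1}\le1$, so the second matrix is at most $2/\lambda_{l+1}$. Positivity of the Schur complement gives $\Cov(\mu_{l+1}|\F_l)\ge\frac12\lambda_{l+1}B_l^2$. The expected traces of the left sides add up to at most $n$. Since $\zeta_{l+2}\le3\zeta_l$ for $l\ge1$,
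\begin{equation}
\Delta\sum_{l=1}^{k-1}\zeta_l^{-1/2}b_l\le c/\eta .
\label{loc}
\end{equation}
We shall also use $\Delta\sum_{l=1}^{k+1}\zeta_l^{-1/2}\le2$.

Choose an integer $\nu$ such that $w=\nu\Delta$ lies in $[\eta/\beta^2,2\eta/\beta^2]$. Then
\begin{equation}
\beta^2w\le2\eta,\qquad \beta^2(Dw\eta)^{-1/2}\le\eta .
\label{w}
\end{equation}
The levels outside $\nu\le l\le k-\nu$ contribute at most $2\beta^2w$. Sums over $l$ below are restricted to that range. Let $X_l=Q(\mu_l,\mu_l)=\E[Q_l|\F_l]$, and let a hat denote subtraction of the mean. Then
\begin{equation}
\E\ip{\hat Q_l}{U\hat Q_l}=\E\ip{Q_l-X_l}{U(Q_l-X_l)}+\E\ip{\hat X_l}{U\hat X_l}.
\label{split}
\end{equation}

Given $\F_l$, the covariance of the entries $\si_x^a\tau_x^b$ and $\si_y^{a'}\tau_y^{b'}$ is
$\E[\si_x^a\si_y^{a'}|\F_l]\,\E[\si_x^b\si_y^{b'}|\F_l]-\mu_{l,x}^a\mu_{l,y}^{a'}\mu_{l,x}^b\mu_{l,y}^{b'}$.
Its modulus is at most $2|(C_l)_{xy}|$. The first term in (\ref{split}) is therefore bounded by
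\[
c\sum_{x,y}\|U_{xy}\|\,\E|(C_l)_{xy}|\le c\,n\beta^2D^{-1/2}\,b_l^{1/2}/\zeta_l .
\]
By Cauchy--Schwarz, (\ref{loc}) and $\Delta\sum_l\zeta_l^{-3/2}\le2/w$, it contributes at most $c\beta^2(Dw\eta)^{-1/2}$ to $\mathcal E(U)$.

For the second term put $Y_l=\nu^{-1}\sum_{r=l}^{l+\nu-1}\E[X_r|\F_l]$ and $R_l=Y_l-X_l$. Self-adjointness gives
\begin{equation}
\ip{\hat X_l}{U\hat X_l}=\ip{\hat X_l-\hat R_l}{U\hat Y_l}+\ip{\hat R_l}{U\hat R_l}.
\label{XYR}
\end{equation}
By the martingale property the blocks of $R_l$ are positive semidefinite. So are those of $X_l$, and $\tr X_{l,x}+\tr R_{l,x}\le1$. Thus
\[
|X_l-R_l|^2\le n,\qquad \E|R_l|^2\le\E|\mu_{l+\nu}|^2-\E|\mu_l|^2 .
\]
The second bound telescopes, so the last term of (\ref{XYR}) contributes at most $\beta^2w$. The first term contributes at most $\Delta\sum_l\chi_l^{1/2}$, where $\chi_l=\E|U\hat Y_l|^2/n$.

To bound $\chi_l$, fix a site $x$ and a matrix entry $ab$, and write $(UQ(u,u))_x^{ab}=u\cdot Au$. The symmetric matrix $A$ is block diagonal, has $\|A_y\|\le\|U_{xy}\|$, and commutes with $\G$. We have $(UY_l)_x^{ab}=\E[\psi|\F_l]$ for
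\[
\psi=\frac1\nu\sum_{r=l}^{l+\nu-1}\big(2\si\cdot A\mu_r-\mu_r\cdot A\mu_r\big).
\]
The group $\G$ preserves $\psi$ and the joint law of $(W,z,\si)$, and it is transitive on $\Omega$. Hence $\E[\psi|\si]$ is constant, and $\Var\psi=\E\Var(\psi|\si)$.

By (\ref{tilt}), given $\si$ the vector $(g,z)$ has a density $e^{-\mathcal V}$ with $\nabla^2\mathcal V>\Delta\sum_r\mathcal H_r$, where $\mathcal H_r\ge0$ is the Hessian of $\Phi_r(h_r)$ in $(g,z)$. The Brascamp--Lieb inequality \cite{BL} states that, under such a density, the variance of $\psi$ is at most the mean of $\nabla\psi\cdot(\nabla^2\mathcal V)^{-1}\nabla\psi$. Since $\mu_r=\partial\Phi_r(h_r)/\partial z_0$, we have $\nabla\psi=(2/\nu)\sum_r\mathcal H_rv_r$, where $v_r$ has $z_0$-component $A(\si-\mu_r)$ and no other component. For every vector $v$, Cauchy--Schwarz gives
\[
(v\cdot\nabla\psi)^2\le\frac4{\nu^2\Delta}\,(v\cdot\nabla^2\mathcal V\,v)\sum_rv_r\cdot\mathcal H_rv_r .
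\]
Moreover
\[
\E[v_r\cdot\mathcal H_rv_r|\F_r]=\tr(AB_rAC_r)\le\zeta_r^{-1}\tr(AB_rAB_r)\le\zeta_r^{-1}\sum_y\|U_{xy}\|^2\tr(B_r^2)_{yy}.
\]
Summing the resulting bounds on $\Var\psi$ over $x,a,b$, we find
\[
\chi_l\le\frac{c\beta^4}{D\nu^2\Delta}\sum_{r=l}^{l+\nu-1}\frac{b_r}{\zeta_r}.
\]
Each $r$ occurs for at most $\nu$ values of $l$, all with $\zeta_l\le\zeta_r$. So (\ref{loc}) gives $\Delta\sum_l\zeta_l^{1/2}\chi_l\le c\beta^4/(Dw\eta)$. By Cauchy--Schwarz, $\Delta\sum_l\chi_l^{1/2}\le c\beta^2(Dw\eta)^{-1/2}$. In view of (\ref{w}), every contribution is at most $c\eta$. \hfill$\square$

\medskip
We can now compare systems that have different sites and different symmetries. A \emph{base} consists of a finite set $I$, transitive groups $\Gamma_i$ for $i\in I$, and an operator $\bar T$ on families indexed by $I$, of the same form as $T$ and obeying the first bound in (\ref{t}). A family $(A_i)$ is \emph{admissible} if $A_i$ commutes with $\Gamma_i$. We require $\bar T$ to preserve admissibility. The orthogonal projection $P$ onto admissible families averages $\gamma A_i\gamma^\top$ over $\gamma\in\Gamma_i$.

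A system \emph{lies over} the base if its sites are split into classes $V_i$ of equal size with the following property. Whenever admissible covariances $\Lambda_{i,l}$ are used at all sites of $V_i$, the fields have a $\G$-invariant law and
\begin{equation}
(Tp_l)_x=(\bar T\bar p_l)_i\qquad(x\in V_i,\ 0\le l\le k+1,\ 0\le s\le 1).
\label{over}
\end{equation}
Here $\bar p_l$ is obtained by averaging $p_l$ over each class and applying $P$.

\stat{Lemma 2}{\it If two systems satisfy (\ref{t}) and lie over the same base, their pressures obey
\[
|\varphi-\varphi'|\le c\eta+\sup|\varphi(0,\Lambda)-\varphi'(0,\Lambda)| .
\]
The supremum is over all $k$ and all admissible $\Lambda$ with $\sum_l\tr\Lambda_{i,l}\le\beta^2+2q\eta$.}
\medskip

\emph{Proof.} Take $k$ large and start at $s=1$ with $\Lambda_{i,l}=\lambda_l\,{\rm Id}$. By (\ref{dphi}), these fields change each pressure by at most $\frac12\sum_l\lambda_l\le\eta$. Let $s$ decrease to $0$ along
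\[
\frac{d\Lambda_l}{ds}=-\frac12\,\bar T\big(\bar p_l-\bar p_{l-1}+\bar p'_l-\bar p'_{l-1}\big),\qquad 0\le l\le k,
\]
where $\bar p_{-1}=\bar p'_{-1}=0$ and both systems are evaluated at the current $(s,\Lambda)$. The right side is bounded, continuous, smooth in $\Lambda>0$, admissible and negative semidefinite. The solution therefore exists on $[0,1]$, stays admissible, and satisfies $\Lambda_{i,l}\ge\lambda_l$ and the stated trace bound.

By (\ref{over}), $\ip{p_l}{Tp_l}/n=\ip{\bar p_l}{\bar T\bar p_l}/|I|$. Also $TQ_{k+1}$ is constant on $\Omega$, and every block of $\bar p_{k+1}$ and $\bar p'_{k+1}$ equals ${\rm Id}/q$ because the $\Gamma_i$ are transitive. So the terms with index $k+1$ in (\ref{dphi}) cancel between the two systems. Up to an error of at most $\frac14[\mathcal E(T)+\mathcal E(T')]\le c\eta$, the derivative of $\varphi-\varphi'$ along the path is then
\[
\frac\Delta{4|I|}\sum_{l=0}^k\Big[-\ip{\bar p_l}{\bar T\bar p_l}+\ip{\bar p'_l}{\bar T\bar p'_l}+\ip{\bar T(\bar p_l+\bar p'_l)}{\bar p_l-\bar p'_l}\Big].
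\]
This vanishes because $\bar T$ is self-adjoint. \hfill$\square$

\medskip
At $s=0$ the interaction is absent, and it remains to control the effect of the balance constraint.

\stat{Lemma 3}{\it Let $s=0$. Suppose that the $q\times q$ covariances $\Lambda_l$ commute with a transitive group and that $\sum_l\tr\Lambda_l\le L$. Then the pressure of a balanced block of $M$ spins differs from that of one free spin by at most $c_LM^{-1/4}$, where $c_L$ depends only on $q$ and $L$.}
\medskip

\emph{Proof.} The constraint lowers the pressure. For the converse, use the law (\ref{tilt}) of $M$ free spins. Under it the sites are independent, and each $\si_x$ is uniform by symmetry. Jensen's inequality at each step of (\ref{rec}) gives $M(\varphi_{\rm block}-\varphi_{\rm free})\ge\E\log G(\Omega)$, where $G$ is the free Gibbs measure in the field $h_k$ and $\Omega$ is the balanced set.

Let $r(\si)$ be the Hamming distance to $\Omega$ and $\bar r$ its $G$-average, so that $\E\bar r^2\le cM$. At least half of the mass of $G$ has $r\le2\bar r$. Send each such configuration to a nearest point of $\Omega$. This changes $h_k\cdot\si$ by at most $4\bar r|h_k|_\infty$, and each point has at most $(qM)^{2\bar r}$ preimages. Hence
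\[
\log G(\Omega)\ge-\log2-2\bar r\big(2|h_k|_\infty+\log qM\big).
\]
For one site, $\Phi_l$ is $1$-Lipschitz and $\Phi_{l-1}(h)\ge\E_{z_l}\Phi_l(h+z_l)$. By Gaussian concentration at each level, the density of the tilted fields has second moment at most $e^{2L}$ under the Gaussian law. Thus $\E|h_{k,x}|^4\le c_L$ and $\E|h_k|_\infty^2\le c_LM^{1/2}$. Cauchy--Schwarz now gives $\E\log G(\Omega)\ge-c_LM^{3/4}$. \hfill$\square$

\medskip
\emph{Proof of Theorem 1.} Let $\beta<\infty$ at first. For a weighted graph $t=(t_{ij})$ with row sums at most $\beta^2$, let $\varphi_M(t)$ be the pressure of (\ref{ord}) with $\beta^2J_{ij}^2=t_{ij}$. This is a system satisfying (\ref{t}) with $D=M$. Its group $\G$ permutes the sites within each block.

Say that $\tilde t$ \emph{covers} $t$ if its vertices are split into fibers of equal size, one over each vertex of $t$, with two properties. The total weight from any vertex over $i$ to the fiber over $j$ is $t_{ij}$, and the automorphisms of $\tilde t$ that preserve all fibers are transitive on each fiber. The layered models on $\tilde t$ and on $t$ then both lie over the base $(\bar TA)_i=\sum_jt_{ij}A_j$, $\Gamma_i=S_q$. Indeed, $p_l$ is constant on each class by these automorphisms, and it commutes with $S_q$ by global color symmetry. Lemmas 2 and 3, with $D=\min(M,M')$, give
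\[
\varphi_M(\tilde t\,)-\varphi_{M'}(t)\to0\qquad(M,M'\to\infty).
\]
Taking $\tilde t=t$ shows that $\varphi_\infty(t)=\lim_M\varphi_M(t)$ exists (compare \cite{CHI,further}). In general we obtain
\begin{equation}
\varphi_\infty(\tilde t\,)=\varphi_\infty(t)\quad\text{whenever $\tilde t$ covers $t$.}
\label{cover}
\end{equation}

Next replace the bond energies of (\ref{H}), one at a time, by centered Gaussian functions with the same covariance, as in \cite{CH}. The original energies are centered by transitivity. In the Taylor expansion of $\log Z$ in one bond energy, the first two orders therefore have equal means, and the remainders have mean at most $c|\beta J_{ij}|^3$. The pressure changes by at most $c\beta^3D^{-1/2}=c\eta^2$. Up to a centered term that does not depend on the spins, the result is the system with unrestricted spins and
\[
t_{ij}(\pi)=\beta^2J_{ij}^2\;\mathbb P(\Pi_{ij}=\pi),\qquad \G=\prod_i\Gamma_i .
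\]
Gauge invariance means that $T=PT=TP$. So this system lies over the base formed by its own sites, its groups $\Gamma_i$ and $\bar T=T$.

We construct a second system over the same base. Its sites are $x=(i,\rho,a)$ with $\rho\in S_q$ and $a\le M$, and each block $(i,\rho)$ is balanced. For $y=(j,\rho',b)$ let
\[
t'_{xy}(\pi)=t_{ij}(\pi)/M\quad\text{if }\pi=\rho^{-1}\rho',\qquad t'_{xy}(\pi)=0\quad\text{otherwise}.
\]
The group $\G$ permutes sites within blocks, and the class of $x$ is $i$. The relabeling $\rho\to\rho_0\rho$ of all blocks at once is also a symmetry. Hence $p'_{l,x}$ depends only on $i$, and
\[
(T'p'_l)_x=\sum_{j,\pi}t_{ij}(\pi)\,\pi p'_{l,j}\pi^\top=(\bar T\bar p'_l)_i ,
\]
where we used $T=TP$. This is (\ref{over}). By Lemmas 2 and 3, the two pressures differ by at most $c\eta+o(1)$ as $M\to\infty$.

Now recolor the second system by $\si_x\to\rho\si_x$. This preserves balance, and $\si_x\cdot\rho^{-1}\rho'\si_y=(\rho\si_x)\cdot(\rho'\si_y)$. The permutations disappear, and we are left with the ordinary layered model on the graph
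\[
\tilde t_{(i,\rho),(j,\rho')}=t_{ij}(\rho^{-1}\rho').
\]
This graph covers $t_{ij}=\beta^2J_{ij}^2$. By (\ref{cover}), $\beta|f-f^{\rm ord}|\le c(\eta+\eta^2)$. For $\beta\le D^{1/6}$ we have $\eta\le1$, which gives (a) in this range. Between $\beta_0$ and any $\beta\in[\beta_0,\infty]$, a free energy per spin changes by at most $(\log q)/\beta_0$. This shows that $f^{\rm ord}$ exists at $\beta=\infty$, and the choice $\beta_0=D^{1/6}$ completes (a).

For (b), Birkhoff's theorem gives $J_{ij}^2=\sum_{\alpha:\alpha(i)=j}\omega(\alpha)$ for a probability $\omega$ on $S_N$. By symmetry we may take $\omega(\alpha)=\omega(\alpha^{-1})$. Consider the graph on $S_N$ with weights $\tilde t_{\rho,\alpha\rho}=\beta^2\omega(\alpha)$. Right multiplications are automorphisms of it. It therefore covers $t$, through the map $\rho\mapsto\rho(1)$, and it also covers the single vertex with a loop of weight $\beta^2$. Two uses of (\ref{cover}) give (b).

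For (c) we cut the spectrum, as in \cite{MMP}. Here $T=\beta^2K\otimes P$, where $K$ is the transition matrix of the simple random walk and $P$ acts on one site. The eigenvalues of $K$ are distributed as the mean of $d$ independent centered variables in $[-1,1]$. By Hoeffding's inequality, a fraction at most $2/d^2$ of them exceed $\epsilon=2\sqrt{\log d/d}$ in modulus. Let $U$ be the part of $T$ on those eigenspaces. By translation invariance it satisfies the hypotheses of Lemma 1 with $D=d^2/2$. For this value of $D$,
\[
\mathcal E(T)\le\|T-U\|+\mathcal E(U)\le\beta^2\epsilon+c\beta^{3/2}d^{-1/2}.
\]
The proof of Lemma 2 used the second bound in (\ref{t}) only to control $\mathcal E$, and the second system satisfies that bound for large $M$. Repeating the argument for (a) and (b), and adding the replacement error $c\beta^3d^{-1/2}$, gives (c). \hfill$\square$

\medskip
We turn to the infinite-range model, now with a ferromagnetic bias $J_0\ge0$. Take $J_{ij}=N^{-1/2}$ and $\Pi_{ij}$ uniform on a transitive group $\Gamma$, or the corresponding Gaussian bond energies, and add to (\ref{H}) the term
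\[
-\frac{J_0}N\sum_{i<j}\Big(\delta_{\si_i,\si_j}-\frac1q\Big).
\]
For $\Gamma=Z_q$ the Gaussian version is the model of \cite{NS,Carlucci,Nishimori}. Its replica solution has $q-1$ Fourier components of the magnetization and $q-1$ of each overlap. The isotropy ansatz takes them real and independent of the Fourier index.

To write the resulting free energy, let $\mathbf 1=(1,\dots,1)$. Take arbitrary $0=\zeta_0<\zeta_1<\dots<\zeta_{k+1}=1$ and $0=a_{-1}\le a_0\le\dots\le a_k$. Run (\ref{rec}) for one free spin at $s=0$, with $z_l$ isotropic on $\mathbf 1^\perp$ and of variance $\beta^2(a_l-a_{l-1})/q$ in each direction. For $h\in\mathbf 1^\perp$ put
\begin{equation}
\cP(h)=\inf_{k,\zeta,a}\Big\{\E\Phi_0(h+z_0)+\frac{\beta^2(q-1)}{4q^2}\Big[1-2a_k+\sum_{l=0}^k(\zeta_{l+1}-\zeta_l)a_l^2\Big]\Big\}.
\label{Parisi}
\end{equation}

\stat{Theorem 2}{\it Let $u=e_1-\mathbf 1/q$. For every transitive $\Gamma$, every $0<\beta<\infty$ and every $J_0\ge0$,
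\begin{equation}
\lim_{N\to\infty}(-\beta f)=\max_{m\ge0}\Big\{\cP(\beta J_0m\,u)-\frac{\beta J_0(q-1)}{2q}\,m^2\Big\}.
\label{iso}
\end{equation}}

Thus one magnetization and one scalar overlap function suffice in the whole phase diagram, also for composite $q$, where no symmetry relates all the Fourier components. At $J_0=0$, Theorem 1(b) gives $-\beta f^{\rm MF}=\cP(0)$, in agreement with the scalar reduction of \cite{BS}.

We use the Parisi formula for convex vector spin glasses \cite{Chen}. For bounded spins with an arbitrary product reference measure and a Gaussian Hamiltonian of covariance $N\xi(R)$, where $R$ is the overlap matrix and $\xi$ is convex, it expresses the limiting pressure, corrected by half the variance, as the infimum of the Parisi functional over increasing matrix paths. For $\Gamma=S_q$ and the centered spins $\si_i-\mathbf 1/q$, one has $\xi(R)=\beta^2(\tr R)^2/[2(q-1)]$. The correction is constant and only the trace of the path enters. The formula then reads as follows: \emph{the unbiased Gaussian model with $\Gamma=S_q$, with the extra weight $\exp\sum_ih\cdot\si_i$, has limiting pressure $\cP(h)$.} We need to find the best direction of $h$, and then to pass to other groups.

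\stat{Lemma 4}{\it On every sphere centered at $0$ in $\mathbf 1^\perp$, $\cP$ is maximal in the direction of $u$.}
\medskip

\emph{Proof.} It suffices to prove this for $F(h)=\E\Phi_0(h+z_0)$ at fixed $k,\zeta,a$. The function $F$ is symmetric in the colors, which settles $q=2$. For $q\ge3$ fix three colors, and write their fields as $\bar h+y_j$ with $y_j=r\cos(\alpha-2\pi j/3)$, $j=0,1,2$. Then $y_0y_1y_2=\frac14r^3\cos3\alpha$. Call a symmetric function \emph{good} if its $\alpha$-derivative is nonpositive for $0<\alpha<\pi/3$, at fixed $\bar h$, $r$ and remaining fields.

The $y_j$ are the roots of $y^3-\frac34r^2y-y_0y_1y_2$. Hence
\[
\frac{d\sum_je^{y_j}}{d(y_0y_1y_2)}=\sum_j\frac{e^{y_j}}{\prod_{j'\ne j}(y_j-y_{j'})}>0,
\]
since this is a second divided difference of the exponential. So $\Phi_k$ is good.

Increasing functions of good functions are good. Isotropic Gaussian convolution also preserves the property. This is clear for the component of the noise orthogonal to the $(r,\alpha)$ plane. Within the plane, $\partial_\alpha$ commutes with the heat semigroup, and the $\alpha$-derivative of a symmetric function is odd under reflection in the lines $\alpha\in(\pi/3)\mathbb Z$. By the method of images, it evolves in the sector $0<\alpha<\pi/3$ with the Dirichlet heat kernel, which is nonnegative. It follows from (\ref{rec}) that $F$ is good for every triple of colors.

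Among the maximizers of $F$ on the sphere, choose one with the largest $\sum_ah_a^3$. Rotating a triple to $\cos3\alpha=1$ stays on the sphere and does not decrease $F$. It strictly increases $\sum_ah_a^3$ unless the two smallest fields of the triple are already equal. They must therefore be equal in every triple. So all fields but the largest coincide, and $h$ is a nonnegative multiple of $u$ up to a permutation. \hfill$\square$

\medskip
\emph{Proof of Theorem 2.} By continuity in $J_0$ we may assume $\kappa=\beta J_0>0$. Replacing the bonds by Gaussian ones and adding diagonal terms changes the pressure by $o(1)$. So take $T_{xy}=(\beta^2/N)P_\Gamma$, where $P_\Gamma$ averages over conjugation by $\Gamma$.

Let $\varphi_\Gamma(v)$ be the unbiased pressure restricted to $N^{-1}\sum_i\si_i=\mathbf 1/q+v$. There are at most $(N+1)^q$ possible values of $v$, so Gaussian concentration gives
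\begin{equation}
-\beta f=\max_v\big[\varphi_\Gamma(v)+\tfrac\kappa2|v|^2\big]+o(1),\qquad
\max_v\big[\varphi_{S_q}(v)+h\cdot v\big]\to\cP(h).
\label{slices}
\end{equation}
The second convergence is locally uniform, the functions being $1$-Lipschitz. Moreover $\varphi_\Gamma(v_N)-\varphi_\Gamma(v_N')\to0$ whenever $v_N-v_N'\to0$. Indeed, the two sets of configurations have the same entropy up to $o(N)$. A common random permutation of the sites couples their uniform measures at Hamming distance $o(N)$. Under this coupling the covariances differ by $o(N)$, and Gaussian interpolation applies.

First let $\Gamma=S_q$. Since $\frac\kappa2|v|^2=\max_h[h\cdot v-|h|^2/2\kappa]$, (\ref{slices}) shows that $-\beta f$ tends to
\[
\Psi=\max_h\big[\cP(h)-|h|^2/2\kappa\big].
\]
By Lemma 4 the maximum is attained at some $h_*=\kappa mu$ with $m\ge0$, which is (\ref{iso}). Let $v_N$ maximize $\varphi_{S_q}(v)+h_*\cdot v$. Then
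\[
\varphi_{S_q}(v_N)+\tfrac\kappa2|v_N|^2=\Psi+|\kappa v_N-h_*|^2/2\kappa+o(1).
\]
The left side is at most $\Psi+o(1)$, so it tends to $\Psi$, and $v_N\to mu$. After changing $v_N$ by $o(1)$, we may assume that colors $2,\dots,q$ have exactly equal frequencies.

For a general $\Gamma$, use the base with one point, group $\Gamma$ and $\bar T=\beta^2{\rm Id}$. The system defining $\varphi_\Gamma(v_N)$ lies over it, with $\G=S_N$ and $D=N$. Compare it with the ordinary infinite-range Potts glass on $qN$ sites, $T'_{xy}=\beta^2{\rm Id}/(qN)$, divided into $q$ blocks of $N$ sites. In block $b$ impose the frequencies given by $v_N$, with color $b$ in the role of color $1$, and let $\G$ permute sites within blocks.

For admissible fields, each $\gamma\in\Gamma$ acting on colors and block labels together is a symmetry of the second system. The site average of $p'_l$ thus commutes with $\Gamma$, which gives (\ref{over}). At $s=0$ the blocks are independent, and by transitivity each has exactly the pressure of the first system. By Lemma 2 the two pressures differ by at most $c\beta^{3/2}N^{-1/4}$. The second system does not depend on $\Gamma$, so $\varphi_\Gamma(v_N)-\varphi_{S_q}(v_N)\to0$. Hence $\liminf(-\beta f)\ge\Psi$.

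For the upper bound, keep the bias and interpolate with $T_{xy}=(\beta^2/N)[(1-s)P_{S_q}+sP_\Gamma]$. Let $\bar Q=N^{-1}\sum_i\si_i\tau_i^\top$. We have $P_{S_q}P_\Gamma=P_{S_q}$, and both projections send $\bar Q$ to ${\rm Id}/q$ when $\si=\tau$. Gaussian integration by parts shows that the pressure for $S_q$ minus the pressure for $\Gamma$ equals
\begin{equation}
\frac{\beta^2}4\int_0^1\E\big\langle|P_\Gamma\bar Q-P_{S_q}\bar Q|^2\big\rangle_s\,ds\ \ge0,
\label{aniso}
\end{equation}
where $\langle\cdot\rangle_s$ is the Gibbs average over two replicas. Thus $\limsup(-\beta f)\le\Psi$. \hfill$\square$

\medskip
The proof also shows that (\ref{aniso}) tends to zero. For $\Gamma=Z_q$ the squared norm in it is $q^{-2}\sum_{r=1}^{q-1}|Q^{(r)}-Q|^2$, where the $Q^{(r)}$ are the complex Fourier overlaps of \cite{NS} and $Q$ is their mean, which is real. On average along the path joining the two models, the overlap itself is therefore isotropic.

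Finally, for $q\ge3$ the equivalence does not become an identity at fixed dimension. Consider $\mathbb Z^d$, $d\ge2$, with unit bond strengths. Each bond weight is proportional to
\[
1+\theta\,(q\delta_{\si_i,\Pi_{ij}(\si_j)}-1),\qquad \theta=\frac{e^\beta-1}{e^\beta+q-1}.
\]
For small $\theta$ the cluster expansion of $N^{-1}\log Z$ converges uniformly in the volume and in the permutations. Terms supported on a forest vanish, and terms containing some bond exactly once have mean zero. The first surviving terms are therefore doubled plaquettes.

A plaquette alone contributes $\log[1+\theta^4(n_{\rm fix}-1)]$, where $n_{\rm fix}$ counts the fixed points of the product of the permutations around it. The mean of $(n_{\rm fix}-1)^2$ is $1$ on $S_q$ and $q-1$ on $Z_q$. With $d(d-1)/2$ plaquettes per site,
\[
\beta\,(f_{\rm chiral}-f_{\rm glassy})=\frac{d(d-1)(q-2)}4\,\theta^8+O(\theta^9).
\]
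The two models thus have different free energies in every dimension $d\ge2$ and, by Theorem 1, the same limit as $d\to\infty$ at all temperatures. Our estimates do not determine the order of the transition at fixed $d$, such as the case $d=4$ simulated in \cite{Marinari}.

\begin{thebibliography}{99}
\bibitem{Marinari} E.~Marinari, S.~Mossa and G.~Parisi, Phys. Rev. B {\bf 59}, 8401 (1999); cond-mat/9805300.
\bibitem{NS} H.~Nishimori and M.~J.~Stephen, Phys. Rev. B {\bf 27}, 5644 (1983).
\bibitem{Carlucci} D.~M.~Carlucci, cond-mat/9807271.
\bibitem{Yamaguchi} C.~Yamaguchi, \emph{A curious relationship between Potts glass models}, arXiv:1412.8051.
\bibitem{Nishimori} H.~Nishimori, \emph{Reentrance and temperature chaos in the infinite-range Potts gauge glass}, arXiv:2612.45672.
\bibitem{Panchenko} D.~Panchenko, \emph{Free energy in the Potts spin glass}, Ann. Probab. {\bf 46}, 829 (2018).
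\bibitem{BS} E.~Bates and Y.~Sohn, \emph{Parisi formula for balanced Potts spin glass}, arXiv:2310.06745.
\bibitem{CHI} H.-B.~Chen, F.-H.~Ho and V.~Issa, \emph{Free energy of non-convex vector spin glasses}, arXiv:2610.18744.
\bibitem{MMP} E.~Marinari, J.-C.~Mourrat and G.~Parisi, \emph{The Edwards--Anderson model in large dimension}, arXiv:2612.39737.
\bibitem{ALMP} P.~M.~Aronow, P.~Lopatto, E.~Marinari and G.~Parisi, \emph{The local overlap law for the Edwards--Anderson model in high dimension}, arXiv:2612.47098.
\bibitem{AL} P.~M.~Aronow and P.~Lopatto, \emph{Quantitative Parisi formulas and fluctuations in the Sherrington--Kirkpatrick model}, arXiv:2609.09103.
\bibitem{further} F.-H.~Ho, arXiv:2609.39307; J.~Boursier and J.-C.~Mourrat, arXiv:2610.18350. A version with finitely many levels appears in \emph{Interpolation is all you need: mean-field spin-glasses beyond convexity}, arXiv:2612.24240.
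\bibitem{Guerra} F.~Guerra, Commun. Math. Phys. {\bf 233}, 1 (2003).
\bibitem{BM} J.~Barbier and N.~Macris, Probab. Theory Relat. Fields {\bf 174}, 1133 (2019).
\bibitem{BL} H.~J.~Brascamp and E.~H.~Lieb, J. Funct. Anal. {\bf 22}, 366 (1976), Theorem 4.1.
\bibitem{CH} P.~Carmona and Y.~Hu, Ann. Inst. H. Poincar\'e Probab. Stat. {\bf 42}, 215 (2006).
\bibitem{Chen} H.-B.~Chen, \emph{Self-overlap correction simplifies the Parisi formula for vector spins}, arXiv:2303.16284; see also H.-B.~Chen and J.-C.~Mourrat, arXiv:2311.08980.
\end{thebibliography}
\end{document}
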